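# Instance-Optimal Lazy Search Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

Lazy search trees sort their contents only as far as queries require, and they are optimal in the worst case over inputs with given gap sizes. We determine how far this guarantee can be made to hold *per instance*. Let $\mathrm{OPT}$ be the fewest steps in which a pointer machine can serve a given sequence of insertions, rank-based queries, extractions, splits and joins. The machine knows all future operations and the order of all elements, and need only certify its answers.

We give one deterministic online dictionary that makes $O(\mathrm{OPT})$ comparisons on every instance. The same guarantee is impossible for pointer steps, where the best competitive ratio is $\Theta(\log n)$.

The upper bound follows from a lazy, online version of Fredman's sorting theorem. For any prior on sequences of operations and answers, a sequence with $n$ insertions and probability $2^{-K}$ can be served with $K+6\sqrt{nK}+12n$ comparisons. At an additive logarithmic cost per query, the $O(\mathrm{OPT})$ bound extends to arbitrary deletions, unordered merges and orthogonal range searching. Our upper bounds count comparisons only.

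## 1 Introduction

A sorted dictionary maintains a changing set under queries about rank and order. A balanced search tree does so by keeping the set fully sorted. A priority queue keeps far less order, but answers only for the minimum. The lazy search trees of Sandlund and Wild [SW20] interpolate between the two. If the queries cut $n$ elements into gaps $\Delta_i$, their cost is governed by $B=\sum_i|\Delta_i|\log(n/|\Delta_i|)$. Sandlund and Zhang [SZ22] attain the optimal $O(B+n)$ for distinct queries.

This optimality is against all comparison-based structures, but only in the worst case. Dynamic optimality [ST85] asks for the reverse: optimality on every instance, but only against binary search trees. Sandlund and Wild draw this contrast and note that per-instance optimality is often unattainable in less restricted models. An algorithm that guesses a permutation, for example, can verify it with $n-1$ comparisons.

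On a pointer machine, however, a guess has a price, because the machine must walk to the elements it wants to compare. So it makes sense to ask for both strengths at once. *Can one online dictionary compete, on every instance, with the best pointer machine built for that instance?*

We show that the answer is yes for comparisons and no for pointer steps. The positive answer was known for searches in a sorted set, measured against binary search trees [BCK03]. Laziness is what makes the general case harder. A good execution leaves most of the order undetermined, and an online algorithm does not know which parts it can afford to learn.

### 1.1 Model and Results

Elements come from a totally ordered universe and are accessed by comparisons. Ties are broken by arrival time, and logarithms are binary. We maintain disjoint dictionaries under the following operations.

- `New()` creates an empty dictionary.
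- `Insert(S, x)` adds a new element $x$ to $S$.
- `Select(S, r)` returns the element of rank $r$ in $S$.
- `Rank(S, x)` returns the rank of $x\in S$.
- `Extract(S, r)` selects the element of rank $r$ and removes it.
- `Split(S, r)` selects the element of rank $r$ and divides $S$ into its $r$ smallest elements and the rest.
- `Join(S, S')` unites $S$ and $S'$, given the promise that all of $S$ precedes all of $S'$.

A search for a key is an insertion, a rank query and an extraction. One more selection gives its predecessor or successor.

We call `Select`, `Rank`, `Extract` and `Split` *queries*. The element selected or ranked is the *pivot*. An *instance* $I$ is an operation sequence together with the order of its elements. It has $n$ insertions and $q$ queries.

The *transcript* of $I$ lists the operations and records, for each query, the pivot and which elements of the dictionary lie below it. We write $\mathrm{OPT}(I)$ for the length of the shortest pointer-machine execution that serves $I$ and certifies its answers. The execution may depend on all of $I$. Section 4 gives the formal definitions.

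**Theorem 1 (Instance optimality).** *There is a deterministic online sorted dictionary that makes $O(\mathrm{OPT}(I))$ comparisons on every instance $I$.*

We derive this from a bound with leading constant one.

**Theorem 2 (Arbitrary priors).** *Let $\mu$ assign nonnegative weights of total at most $1$ to transcripts. There is a deterministic online sorted dictionary that makes at most*
$$K+6\sqrt{nK}+12n$$
*comparisons on every instance, where $K=\log(1/\mu(\tau))$ and $\tau$ is the transcript of the instance.*

Theorem 1 cannot be extended from comparisons to pointer steps, even if computation is free.

**Theorem 3 (Pointer steps).** *For infinitely many $n$ there is a distribution on instances with $n$ insertions and at most $n$ selections with the following property. Every instance has $\mathrm{OPT}=O(n)$, but every online pointer machine takes $\Omega(n\log n)$ expected steps.*

Balanced search trees are $O(\log n)$-competitive, so this is tight. Finally, more operations can be supported at an additive cost.

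**Theorem 4 (Further operations).**

*(a) Allow also the deletion of any element without a query, and the merge of any two dictionaries without an order promise. Then Theorem 2 holds with $K$ replaced by $K+O(n+q\log n)$, and Theorem 1 holds with the bound $O(\mathrm{OPT}(I)+q\log n)$.*

*(b) In every fixed dimension, $n$ point insertions, any deletions, and $q$ orthogonal range counting or reporting queries can be served online with $O(\mathrm{OPT}(I)+q\log(n+q))$ coordinate comparisons.*

### 1.2 Example Scenarios

1. **Existing structures.** Every run of a pointer-based dictionary or heap on our operations is an execution. The comparisons in Theorem 1 are therefore within a constant factor of its running time. This covers lazy search trees, splay trees, working-set heaps on the pointer machine, and their offline versions.

2. **Clustered data.** Suppose elements arrive in batches of $s$ consecutive ranks. Both the batches and their contents are shuffled, and $q$ evenly spaced batch maxima are selected. An execution can find the extremes of each batch and compare them with two pivots, in $O(n+(n/s+q)\log n)$ steps. For $s=q=n^{1/3}$ we thus make $O(n)$ comparisons. The gap bound $B$ and the cost of sorting such inputs are both $\Theta(n\log n)$.

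3. **Combining algorithms.** Take $k$ deterministic comparison algorithms and a distribution $\lambda$ on operation sequences. Give a run with $t$ comparisons on sequence $\sigma$ the weight $\lambda(\sigma)2^{-t}/k$. By Kraft's inequality and Lemma 7 below, this defines a prior with $K\le t+\log k+\log(1/\lambda(\sigma))$. The dependence on $k$ is additive and logarithmic, whereas interleaving the algorithms loses a factor $k$.

4. **A known distribution.** Fix an operation sequence and any distribution on orders. If the transcript has entropy $H$, we make $H+O(n+\sqrt{nH})$ expected comparisons. By Lemma 7 and Shannon's bound, every algorithm needs $H$.

### 1.3 Advantages and Disadvantages

The dictionary of Theorem 1 needs no model of its input and no knowledge of future queries. It exploits every regularity that a pointer machine could exploit.

It has three limitations.

1. It is not time-efficient. Choosing comparisons may require enumerating exponentially many candidate executions.
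2. It does not settle the dynamic optimality conjecture, which also charges for rotations.
3. Unqueried deletions and unordered merges introduce the $q\log n$ term of Theorem 4. So does change-key, which is a deletion followed by an insertion.

### 1.4 Paper Organization

Section 2 reviews related work and Section 3 outlines the method. Section 4 defines transcripts and executions. Section 5 proves the lower bounds. Sections 6 and 7 describe and analyze the dictionary. Section 8 proves Theorem 4, and Section 9 lists open problems.

## 2 Related Work

### 2.1 Lazy and Deferred Data Structures

Karp, Motwani and Raghavan [KMR88] introduced structures that sort in response to queries. The bound $B$ comes from multiple selection [DM81], where $B+o(B)+O(n)$ comparisons suffice both offline [KMMS05] and online [BGRS16]. Lazy search trees [SW20, SZ22] add cheap insertions and have been adapted to external memory [RW25].

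These bounds depend on the queried ranks. Barbay, Ochoa and Satti [BOS16] also exploit particular kinds of presortedness. Theorem 1 requires no choice of such a measure.

### 2.2 Sorting with Prior Information

Fredman [Fre76] sorts a permutation from a known family $\Gamma$ with $\log|\Gamma|+2n$ comparisons, by inserting each element with a weighted binary search. Moran and Yehudayoff [MY16] treat arbitrary distributions. We use the same weighted search, but must stop it before it reveals order that the prior does not describe.

Our weight updates are in the style of Littlestone and Warmuth [LW94]. Our rule for choosing which element to examine is familiar from selection among uncertain values [Kah91, FMPOW03].

### 2.3 Dynamic and Instance Optimality

Tango trees are $O(\log\log n)$-competitive among binary search trees [DHIP07]. Recent work proves that ratio for Greedy [Lew26] and comes close to it for splay trees [C+26].

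Blum, Chawla and Kalai [BCK03] obtain a constant ratio for search cost when rotations and computation are free. They observe that a cheap offline execution has a short description, and hence a large weight under a suitable prior. We use their observation to pass from Theorem 2 to Theorem 1.

Afshani, Barbay and Chan [ABC17] prove instance optimality for geometric problems against algorithms that do not exploit the arrival order. Our competitor may exploit it.

## 3 Technical Overview

We maintain a sorted subset of each dictionary, called the *ruler*. Every other element is known to lie between two ruler elements. When a query needs more information about $x$, we run a few steps of a weighted search for $x$ in the ruler. The weights come from *experts*, one for each possible transcript, including its future part.

Even the true transcript does not say where $x$ lies. It confines $x$ to a gap, which may contain many ruler elements. The true expert therefore cannot predict the outcome of the search.

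It can, however, predict the outcome *in the event that $x$ will be needed again*. In that event, the interval left by the search still contains one of the two ends of the gap. So each expert bets on just those two places. Every search either wins the bet for the true expert or is the last search for that element.

Wins multiply the true expert's weight much faster than the total weight grows, so their total length is bounded in terms of $K$. Making successive searches for an element gradually longer gives the leading constant one.

## 4 Transcripts and Executions

We name elements and dictionaries by their order of creation.

**Definition 5 (Transcript).** A query on $S$ labels each element of $S$ as *below*, *pivot* or *above*. The transcript of an instance is its operation sequence together with these labels.

Fix a sufficiently large constant $c$. Constants in our asymptotic bounds may depend on it.

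**Definition 6 (Execution).** A pointer machine has $c$ registers and a memory of nodes, each with $c$ pointer fields. Elements and dictionaries are represented by nodes. A *step* does one of the following:

- creates a node;
- copies a register;
- reads or writes a field of a node held in a register;
- compares two elements held in registers;
- performs the next operation.

An operation needs its existing node arguments in designated registers, and places any new element or dictionary in a register. A query also needs its pivot in a register. The rank of that pivot must be the same in every total order consistent with the comparisons and `Join` promises so far.

An *execution* of $I$ is a sequence of steps that performs all its operations. $\mathrm{OPT}(I)$ is the length of a shortest one.

Control flow and arithmetic are free, so an execution need not come from a short program. It does pay to fetch pointer arguments. When we compare with a data structure that receives handles, we thus include the caller's cost of fetching them.

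**Lemma 7 (Certificates).** *At each query, the comparisons and promises so far determine all labels.*

*Proof.* Consider the partial order they generate. One linear extension puts the pivot above its predecessors only. Another puts it below its successors only. Its two ranks in $S$ differ by the number of elements of $S$ incomparable with it, so that number is zero. ∎

## 5 Lower Bounds

### 5.1 Pointer Steps

Offline, a pointer machine can replace table lookups by bucketing, as in [CP95]. Online, addressing is expensive [BG92]. We construct requests that are cheap to generate but require addressing to serve. The lower bound is a counting argument in the style of Chazelle [Cha90].

*Proof of Theorem 3.* Let $s$ be a large prime, $n=s^2$ and $k=\lceil\log n\rceil$. Insert $n$ elements in increasing order, and identify their ranks with $\mathbb Z_s^2$ in row-major order.

There follow $\lfloor n/k\rfloor$ rounds. Each round draws $a,w\in\mathbb Z_s^2$ uniformly and independently, and selects
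$$a,\ a+w,\ \dots,\ a+(k-1)w.$$

*The offline execution.* Verify the order with $n-1$ comparisons, and store each row as a list. Create an index node for each $u\in\mathbb Z_s$ and a state node for each $(u,v)\in\mathbb Z_s^2$. State $(u,v)$ points to index $u$ and to state $(u+v,v)$. For fixed $v$, these pointers take $O(s)$ steps to set, using two fingers at distance $v$ on a cyclic list. Build a balanced tree over the state nodes.

For each round, find the two initial states, one per coordinate, in $O(\log n)$ steps. Then generate the $k$ requests in $O(k)$ steps. Each request is a node that points to its column index and is placed in the bucket of its row index. Also link the requests in time order.

Now process the rows one at a time. Point every column index at its element in the current row, and let each request in that row's bucket copy the pointer. Every request then points to its answer. The total cost is $O(n)$.

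*The online bound.* Let $G$ be the memory graph at the start of a round. If $G$ has more than $n^{5/4}$ nodes, the machine has already exceeded the claimed cost, so suppose it does not.

Put $D=\lfloor\log n/(8\log c)\rfloor$. Call two elements *close* if some node of $G$ reaches both within $D$ edges. Every element is close to itself. There are at most $n^{5/4}(2c^D)^2\le4n^{3/2}$ ordered close pairs.

Since $s$ is prime and $k<s$, any two requests of the round are independent and uniform. With probability at least $1-4k^2/\sqrt n$, no two of them are close.

Consider the nodes of $G$ that occupy a register during the round. Apart from the initial register contents, each is first obtained by reading an unchanged field of another such node. Indeed, a field written during the round holds a value that has already been in a register. These first reads form a forest in $G$ with at most $c$ roots and at most one edge per step.

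From each requested element, follow this forest upward for $D$ edges or until a root is reached. If no two requests are close, these $k$ paths are node-disjoint. At most $c$ of them contain a root, so the round takes at least $(k-c)D$ steps. Summing over the rounds gives $\Omega(n\log n)$ in expectation. ∎

### 5.2 Two Approaches That Fail

Theorem 2 does not follow from a general way of combining comparison algorithms.

**Lemma 8 (No general combination).** *There is a comparison problem on $2n-1$ elements, and a family of at most $n^2$ algorithms for it, such that no deterministic algorithm always uses $O(n+t)$ comparisons, where $t$ is the least cost in the family on the given input.*

*Proof.* Given $n$ red and $n-1$ blue elements, decide whether two red elements have no blue one between them. For each red pair, take the algorithm that first tests this pair and sorts if the test fails. On every yes-instance, one of these algorithms makes $O(n)$ comparisons.

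A combined algorithm could thus be stopped after $O(n)$ comparisons with the answer no, and would remain correct. The no-instances are exactly the alternating orders, and every adjacent transposition destroys alternation. Each no-leaf therefore contains a single order. There are at least $n!$ such leaves, a contradiction. ∎

Nor is it enough to predict the *next* answer, as it is in [BCK03].

**Lemma 9 (Short-range predictions).** *Suppose that just before each query, a deterministic algorithm is told its labels and need only certify them. Then $n$ insertions and $O(\sqrt n)$ selections still require $\Omega(n\sqrt{\log n})$ comparisons in the worst case.*

*Proof.* Let $n=4^r$. For $j\le r$, divide the ranks into $2^j$ equal *level-$j$ blocks*. Round $j$ selects the maximum of each level-$j$ block. By Lemma 7, after this round the comparison graph induced on each such block is connected.

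Suppose at most $gn$ comparisons are always made, for an integer $g\ge1$. Put $k=4g+8$, and suppose $r\ge4gk$. On each input, some window of rounds $i+1,\dots,i+k$ contains at most $n/4$ comparisons. The comparisons through round $i$ then contain a forest of at least $n-2^r-n/4\ge n/2$ edges, all inside level-$(i+k)$ blocks.

Draw the order uniformly. Fix $i$ and condition on the level-$i$ partition. The pivots through round $i$, the comparison outcomes, and the choice of a subset of comparisons give at most $n^{\sqrt n}4^{gn}\le2^{(2g+1)n}$ candidate forests.

The finer partition can be sampled by giving each element an independent label from $2^k$ values and conditioning on balance in every block. Balance has probability at least $e^{-n}$. A fixed candidate forest thus lies inside the finer blocks with probability at most $e^n2^{-kn/2}$.

For large $n$ we have $r\,2^{(2g+1)n}e^n2^{-kn/2}<1$, so some input has no such forest. This contradiction shows that $r<4g(4g+8)$. ∎

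## 6 Data Structure

Fix a prior $\mu$ that is not identically zero.

### 6.1 The Ruler

Each dictionary has a ruler $z_1<\dots<z_m$, a subset whose order is known. We add sentinels $z_0=-\infty$ and $z_{m+1}=+\infty$. The intervals $(z_i,z_{i+1})$ are its *slots*.

Every other element $x$ is *loose* and stores two *bounds* $z_i<x<z_j$. A newly inserted element is loose, with the sentinels as bounds.

Give $z_i$ the position $2i$ and the slot above it the position $2i+1$. The *range* of a loose element is the set of positions strictly between its bounds. The range of a ruler element is its own position.

### 6.2 The Experts

There is one expert for each transcript $\tau$, with initial weight $\mu(\tau)$. Let $W$ denote the current total weight.

Suppose a loose element $x$ is examined during some query. A ruler element $z$ is *separated* from $x$ if this query or a later one gives $x$ and $z$ different labels. Such labels also show which of the two is smaller. The sentinels always count as separated.

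Using its own transcript, each expert *names* two slots:

- the slot just above the largest separated ruler element below $x$;
- the slot just below the smallest separated ruler element above $x$.

The two may coincide. An expert for which this rule is undefined names nothing. The *mass* of a slot is the total weight of the experts naming it. All masses sum to at most $2W$.

### 6.3 Probes

All comparisons are made by the following procedure. A *probe* of a loose element $x$ has an integer budget $b\ge1$.

1. Scan the slots in the range of $x$ from left to right and group them into consecutive blocks. Make each block as long as possible, subject to being a single slot or having mass at most $2^{-b}W$. If the result is one block of several slots, cut it in two.
2. Find the block containing $x$ by binary search on the block boundaries.
3. If that block is a single slot, put $x$ into the ruler.
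4. Otherwise, make the ends of the block the new bounds of $x$. Every expert that named a slot in the block scores a *hit*, and its weight is multiplied by $2^b$.

**Lemma 10 (One probe).** *A probe makes at most $b+2$ comparisons and at most doubles $W$.*

*Proof.* Any two consecutive greedy blocks have total mass greater than $2^{-b}W$. There are thus fewer than $2^{b+1}$ disjoint consecutive pairs, and fewer than $2^{b+2}$ blocks. In step 4, the experts that score have total weight at most $2^{-b}W$, so $W$ increases by at most $W$. ∎

The $i$th probe of an element uses budget $b=i$.

### 6.4 Queries

To select rank $r$, let $\alpha$ be the $r$th smallest left endpoint of the ranges in $S$. Let $\beta$ be the $r$th smallest right endpoint. While some loose element has a range containing $[\alpha,\beta]$, probe it and recompute $\alpha$ and $\beta$.

To find the rank of $x$, probe $x$ until it is in the ruler. Then, while the range of some loose element contains the position of $x$, probe that element.

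**Lemma 11 (Probes are relevant).** *Both procedures terminate with the pivot in the ruler and all labels known. Whenever an element is probed, the current pivot lies strictly between its bounds.*

*Proof.* Each probe enlarges the ruler or shrinks a range, so both procedures terminate. The other claims are immediate for a rank query.

For a selection, the position of the pivot is the $r$th smallest true position, so it lies in $[\alpha,\beta]$. It is therefore in the range of every probed element.

At least $r$ ranges begin at or before $\alpha$, and at most $r-1$ end before $\beta$. Hence some range always contains $[\alpha,\beta]$. At termination this range belongs to a ruler element. Then $\alpha=\beta$, that element is the pivot, and no loose range contains its position. ∎

### 6.5 Extraction, Split and Join

`Extract` performs a selection and removes the pivot from the ruler. An element that used the pivot as a bound takes the next ruler element or sentinel on that side.

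`Split` performs a selection and cuts the ruler after the pivot. Elements of the upper part that used the pivot as a bound take $-\infty$ instead.

`Join` concatenates the two rulers and leaves all bounds unchanged.

None of these updates makes a comparison beyond those of the selection.

## 7 Analysis

Fix an instance with transcript $\tau$, where $\mu(\tau)>0$. We call its expert the *true expert*.

### 7.1 Hits

**Lemma 12 (Hit or finish).** *Every probe of an element, except possibly its last, is a hit for the true expert.*

*Proof.* An element that enters the ruler is never probed again. So consider a probe that leaves $x$ loose, with bounds $u<x<v$, and that is not a hit.

Let $z$ be the largest separated ruler element below $x$. If $u\le z$, then $u\le z<x<v$. The slot just above $z$ would then be in the new range, and the probe would be a hit. Hence $u>z$. Thus $u$ is not a sentinel and is not separated from $x$. The same holds for $v$.

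Consequently, the current query and every later query on a dictionary containing $u,x,v$ give them equal labels. None of the three is the pivot of such a query, and no pivot lies between them. In particular, no extraction removes one of them and no split divides them.

By induction on the operations, the three stay in one dictionary and $x$ keeps its bounds. By Lemma 11, $x$ is never probed again. ∎

### 7.2 Counting Comparisons

*Proof of Theorem 2.* Let element $x$ be probed $j_x$ times, and put $P=\sum_xj_x$. By Lemma 10, the final total weight is at most $2^P$.

The true expert starts with weight $2^{-K}$. By Lemma 12, it scores on $x$ with budgets $1,\dots,j_x-1$. Its weight never exceeds the total, so
$$\sum_x\frac{j_x(j_x-1)}2\le K+P.\tag{1}$$

The number of comparisons is therefore at most
$$\sum_x\sum_{i=1}^{j_x}(i+2)=\sum_x\frac{j_x(j_x-1)}2+3P\le K+4P.$$

By (1) and the Cauchy–Schwarz inequality,
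$$P^2\le n\sum_xj_x^2\le n(2K+3P).$$
Hence $P\le3n+\sqrt{2nK}$, and $K+4P\le K+6\sqrt{nK}+12n$. ∎

### 7.3 Instance Optimality

*Proof of Theorem 1.* The *trace* of an execution records, for each step, its type, the registers and field it uses, and the outcome if it is a comparison. For an operation, the type includes which operation it is, but not its rank argument. A trace of $t$ steps is a word of length $t$ over an alphabet of constant size $A$.

A trace determines its transcript. Replaying it reconstructs the memory graph, and hence the identities of all compared elements, arguments and pivots. Suppose inductively that we know the contents of the dictionaries. Then we know the `Join` promises, and Lemma 7 gives the labels of the next query. These determine its rank and its effect on the dictionaries.

Give each trace of length $t\ge1$ the weight $(2A)^{-t}$. Let $\mu(\tau)$ be the total weight of the traces with transcript $\tau$. The weights sum to at most $\sum_{t\ge1}2^{-t}=1$.

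Every instance has $K\le\mathrm{OPT}(I)\log(2A)$ and $n\le\mathrm{OPT}(I)$. Theorem 2 completes the proof. ∎

**Remark 13 (Computability).** When forming blocks, we may ignore experts of total current weight at most $2^{-b}W$. A probe then at most triples $W$, which changes only the constants in the lower-order terms. Traces longer than $t$ have total initial weight at most $2^{-t}$, and all multipliers used so far are known. So each probe needs only finitely many traces, and the dictionary of Theorem 1 is computable.

## 8 Further Operations

Lemma 12 relies on an element and its bounds staying together until a query separates them. Arbitrary deletions break this property, and unordered merges bring together rulers that cannot be concatenated.

We now use one ruler for all elements ever inserted, and never remove anything from it. In return, the experts need more information.

### 8.1 Forecasts

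Let $\pi(x)$ be the rank of $x$ among all $n$ elements of the instance. A *forecast* specifies $n$ and an interval of ranks $J(x)$ for each element. It is *valid* if $\pi(x)\in J(x)$ for all $x$.

An element $x$ is *settled* if it is in the ruler, or if both its bounds are elements with ranks in $J(x)$. Under a valid forecast, settled elements stay settled.

An expert now consists of a forecast and an *advice string*. Whenever an element enters the ruler, the expert reads that element's rank from the string. For a probe of $x$, it names two slots:

- the slot just above the last ruler element or sentinel whose rank precedes $J(x)$;
- the slot just below the first whose rank follows $J(x)$.

If the forecast is valid and the advice is correct, **every probe that leaves its element unsettled is a hit**. Indeed, one bound then lies outside $J(x)$, so the named slot on that side remains in the range.

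**Lemma 14 (Short advice).** *Every run has a correct advice string of $O(n)$ bits.*

*Proof.* A new ruler element divides the unused ranks of its slot into parts of sizes $g_1$ and $g_2$. Encode which part is smaller, followed by $1+\min(g_1,g_2)$ in the Elias gamma code. This takes $O(1+\log(1+\min(g_1,g_2)))$ bits.

The divisions form a binary tree of rank intervals. The intervals of length at least $2^j$ form a subtree with at most $n/2^j$ leaves. Divisions with $\min(g_1,g_2)\ge2^j$ are its branching nodes, so there are at most $n/2^j$ of them. Summing over $j$ gives $O(n)$ bits. ∎

Given weights $\nu$ on forecasts, assign the expert with forecast $J$ and advice $a$ the weight $\nu(J)2^{-2|a|-1}$. These weights sum to at most $1$ if the weights $\nu$ do.

The correct advice depends on the run. This causes no circularity, since all strings take part from the start and only the analysis singles one out.

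### 8.2 Deletion and Unordered Merge

*Proof of Theorem 4(a).* Deletions and merges change only which elements belong to which dictionary. Queries run as in Section 6.4, on the ranges of the queried dictionary's elements. Lemma 11 still holds.

From a transcript and the ranks of its $q$ pivots, define a forecast as follows. Among the queries whose dictionary contains $x$, take the largest pivot that is at most $x$ and the smallest that is at least $x$. Let $J(x)$ be the closed interval between their ranks, using $1$ or $n$ if one is missing. Give each choice of transcript and ranks the weight $\mu(\tau)n^{-q}$.

The true forecast is valid. By Lemma 14, its expert with correct advice has initial weight $2^{-K'}$, where $K'=K+O(n+q\log n)$.

No pivot of a query containing $x$ has rank strictly inside $J(x)$. By Lemma 11, a settled element is therefore never probed. So every probe of an element except its last is a hit, and the calculation of Section 7.2 applies with $K'$.

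Traces still determine transcripts, so the argument of Section 7.3 gives $O(\mathrm{OPT}(I)+q\log n)$. ∎

### 8.3 Orthogonal Range Searching

In dimension $d$, comparisons are between coordinates on the same axis. A query supplies a lower and an upper coordinate on each axis, with the promise that they are in that order. An execution's comparisons must determine the count or the reported set.

**Lemma 15 (Range certificates).** *For each point present at a query, the execution proves either all $2d$ inequalities that put the point inside the box, or one inequality that puts it outside.*

*Proof.* Suppose neither holds. Then some consistent orders of the axes put the point inside, and others put it outside. The linear extensions of a partial order are connected by adjacent transpositions, so some single transposition changes the point's status.

That transposition exchanges a coordinate of the point with a query coordinate. No other point changes status. Both the count and the reported set change, a contradiction. ∎

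*Proof of Theorem 4(b).* Keep one ruler per axis and one pool of experts. Forecasts and advice now cover all axes.

At a query, insert its coordinates into the rulers by ordinary binary search. While the rulers and bounds leave some present point undecided, perform a *round*: probe each loose coordinate of that point with budget $2d$.

Define a forecast from a trace and the final ranks of the query coordinates. For a point coordinate $x$, the interval $J(x)$ extends from the largest query coordinate that the trace proves smaller than $x$ to the smallest that it proves larger. A missing endpoint is replaced by the extreme rank. Weight traces as in Section 7.3, and choices of ranks uniformly.

The expert of an optimal execution, with correct ranks and advice, has a valid forecast. Its initial weight is $2^{-K'}$, where
$$K'=O(\mathrm{OPT}(I)+q\log(n+q)).$$

If all coordinates of a point are settled, we know every inequality between them and the current query that the execution proves. By Lemma 15, the point is then decided. So each round either settles a coordinate or gives this expert a hit.

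Let $R$ be the number of rounds. At most $dn$ of them settle a coordinate, and each multiplies $W$ by at most $2^d$. Hence
$$2d(R-dn)\le dR+K',$$
which gives $R\le2dn+K'/d$. Each round makes at most $d(2d+2)$ comparisons, and the binary searches make $O(q\log(n+q))$ in total. ∎

## 9 Conclusion and Open Problems

One online lazy dictionary matches, in comparisons, the best pointer-machine execution of every instance. No online pointer machine matches it in steps. Thus foresight can save a logarithmic factor in reaching elements, but the comparisons of an offline execution can always be replaced online at a cost proportional to its length.

The following questions remain.

1. Can the comparisons of Theorem 1 be chosen in polynomial time?
2. Can the $q\log n$ term be removed when unqueried deletions and unordered merges are allowed?
3. Can the lower-order terms of Theorem 2 be reduced to $O(n)$, as in Fredman's theorem?
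4. Which classes of offline executions admit a constant competitive ratio in pointer steps? Theorem 3 excludes the class of all pointer machines. The dynamic optimality conjecture concerns the class of binary search trees.
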